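\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tO}{\tilde{O}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Tight Independence-Number Bounds for\\ Directed Cut and Spectral Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which directed graphs can be sparsified, and to what size. A \emph{spectral sparsifier} of a digraph $G=(V,A)$ is a reweighted subgraph that preserves $\sum_{(u,v)\in A}(x_u-x_v)_+^2$ within a factor $1\pm\eps$ for all $x\in\R^V$. A \emph{cut sparsifier} has to do so only for $0/1$ vectors.

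General digraphs need $\Omega(n^2)$ arcs under either notion. Balanced digraphs have nearly linear cut sparsifiers, and Cen, Cheng, Panigrahi, and Sun [ICALP 2021] asked for a spectral counterpart. Yoshida [2026] showed that balance is not enough, but that tournaments have spectral sparsifiers with $\tO(n/\eps^3)$ arcs. This left open whether the exponent $3$ is necessary, and which other classes can be sparsified.

We determine the worst-case size for every independence number $\alpha$, up to polylogarithmic factors. It is $\min\{n^2,\alpha n/\eps^2\}$ for cut sparsifiers and $\min\{n^2,\alpha n/\eps^3\}$ for spectral sparsifiers. The upper bounds need small independence number only inside neighbourhoods, so they cover all orientations of line graphs and unit disk graphs. The lower bounds show that Yoshida's bound is tight already for the transitive tournament.

Finally, we classify all hereditary classes of digraphs. If a class contains large members of one of five explicit families, then it needs $\Omega(n^2)$ arcs even for cuts. Every other class has spectral sparsifiers with $\tO(n^{2-c}/\eps^3)$ arcs for some $c>0$.
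\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about sparse reweighted subgraphs that preserve the cuts and energies of a digraph. Input digraphs are unweighted and have no loops or parallel arcs; a pair of opposite arcs is allowed. For a digraph $G=(V,A)$ on $n$ nodes and a fixed $p\ge1$, the \emph{$p$-energy} of $x\in\R^V$ is
\[
  Q_G(x)=\sum_{(u,v)\in A}(x_u-x_v)_+^p,\qquad\text{where }(z)_+=\max\{z,0\}.
\]
An \emph{$(\eps,p)$-sparsifier} of $G$ is a weight vector $w\in\R_{\ge0}^A$ such that
\[
  (1-\eps)Q_G(x)\le\sum_{(u,v)\in A}w_{uv}(x_u-x_v)_+^p\le(1+\eps)Q_G(x)\qquad\text{for all }x\in\R^V.
\]
Its \emph{size} is the number of arcs of nonzero weight. The energy of the indicator vector of $S$ is the number of arcs leaving $S$, so every sparsifier preserves all directed cuts. For $p=1$ the converse also holds, by integrating over the level sets of $x$, and we speak of a \emph{cut sparsifier}. For $p=2$ we speak of a \emph{spectral sparsifier}; this energy belongs to the nonlinear directed Laplacian~\cite{Yos16}.

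Undirected graphs have cut and spectral sparsifiers of nearly linear size~\cite{BK96,ST11,BSS12}. Digraphs in general do not. If all arcs go from one side of a complete bipartite graph to the other, then each arc forms a cut by itself and must be kept~\cite{CKP+17}. The basic question is therefore which classes of digraphs can be sparsified.

The best studied class consists of the \emph{balanced} digraphs, in which the two directions of every cut have comparable size. They have nearly linear cut sparsifiers~\cite{IT18,CCPS21}. Cen, Cheng, Panigrahi, and Sun~\cite{CCPS21} proposed the $2$-energy as the spectral extension of directed cuts and asked whether it can be preserved as well. Yoshida~\cite{Yos26} recently showed that even Eulerian digraphs may need $\Omega(n^{3/2})$ arcs. In the same paper he proved that every \emph{tournament}, however unbalanced, has a spectral sparsifier of size $\tO(n/\eps^3)$.

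Two questions remain after this work. The first is whether $\eps^{-3}$ is the true dependence, since undirected graphs need only $\eps^{-2}$. The second is how far the positive result reaches. Tournaments have independence number $1$, and we know of no earlier subquadratic bound for independence number $2$, even for cuts. We determine the optimal size for every independence number, which answers the first question. For the second, we identify exactly the hereditary classes that have subquadratic sparsifiers.

\subsection{Main Results}\label{sec:results}

The upper bounds rest on a combinatorial lemma. Let $D$ be a digraph on a node set $W$, and think of $Y\subseteq W$ as the set of nodes with low values. If few arcs go from high nodes to low nodes, then an in-neighbour outside $Y$ suggests that a node is high, and an out-neighbour in $Y$ suggests that it is low. The \emph{$r$-ambiguous} nodes have little evidence of either kind:
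\[
  U_r(Y)=\bigl\{v\in W:\ |N_D^-(v)\setminus Y|<r\ \text{ and }\ |N_D^+(v)\cap Y|<r\bigr\}.
\]
Outside one small exceptional set, ambiguous nodes are rare for all $Y$ simultaneously.

\begin{lemma}\label{lem:exc}
Let $D$ be a digraph on $W$ with independence number at most $\alpha$, and let $1\le r\le t$ be integers. There is a set $B\subseteq W$ with $|B|\le128\alpha t$ such that
\begin{equation}\label{eq:exc}
  |U_r(Y)\setminus B|\le\frac rt\,|Y|\qquad\text{for every }Y\subseteq W.
\end{equation}
\end{lemma}

We apply the lemma inside neighbourhoods, so only their independence numbers matter. Put
\[
  \Lambda(G)=\sum_{u\in V}\Bigl(\alpha\bigl(G[N^+(u)]\bigr)+\alpha\bigl(G[N^-(u)]\bigr)\Bigr)\ \le\ 2\alpha(G)\,n .
\]

\begin{theorem}\label{thm:upper}
Fix $p\ge1$. For $0<\eps<1$, every $n$-node digraph $G$ has an $(\eps,p)$-sparsifier of size $O(\eps^{-(p+1)}\Lambda(G)\log^{3p+8}n)$. In particular, if $G$ has independence number at most $\alpha$, then it has
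\begin{enumerate}
  \item a cut sparsifier of size $\tO(\alpha n/\eps^2)$; and
  \item a spectral sparsifier of size $\tO(\alpha n/\eps^3)$.
\end{enumerate}
\end{theorem}

The sparsifier is an independent sample of the arcs, but we do not know how to compute its sampling probabilities in polynomial time. An explicit rule costs one more factor of the independence number.

\begin{theorem}\label{thm:explicit}
Fix $p\ge1$. There is a randomized polynomial-time algorithm with the following guarantee. Given $\eps$, $\beta$, and an $n$-node digraph in which every in- and out-neighbourhood has independence number at most $\beta$, it outputs a weight vector of expected size $\tO(\beta^2n/\eps^{p+1})$, which is an $(\eps,p)$-sparsifier with probability at least $1-1/n$.
\end{theorem}

Theorem~\ref{thm:upper} is optimal in $\alpha$, $n$, and $\eps$ jointly, up to the logarithmic factor.

\begin{theorem}\label{thm:lower}
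Fix $p\ge1$. For $1\le\alpha\le n/2$ there is an $n$-node digraph with independence number $\alpha$ such that, for all $0<\eps\le4^{-p}/10$, each of its $(\eps,p)$-sparsifiers has size
\[
  \Omega\bigl(\min\{n^2,\ \alpha n/\eps^{p+1}\}\bigr).
\]
For $\alpha=1$ this digraph is the transitive tournament.
\end{theorem}

The local form of Theorem~\ref{thm:upper} leads to the classification. A class of digraphs is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. Let $I_s$, $T_s$, and $K_s$ be the arcless digraph, the transitive tournament, and the complete digraph on $s$ nodes. Write $X\Rightarrow Y$ for the disjoint union of $X$ and $Y$ together with all arcs from $X$ to $Y$. The five \emph{$s$-obstructions} are
\[
  I_s\Rightarrow I_s,\qquad T_s\Rightarrow I_s,\qquad K_s\Rightarrow I_s,\qquad I_s\Rightarrow T_s,\qquad I_s\Rightarrow K_s .
\]

\begin{theorem}\label{thm:dichotomy}
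Let $\mathcal C$ be a hereditary class of digraphs and let $0<\eps\le1/3$.
\begin{enumerate}
  \item If $\mathcal C$ contains no $s$-obstruction for some $s$, then every $n$-node member of $\mathcal C$ has a spectral sparsifier of size $\tO(n^{2-1/s}/\eps^3)$, where the hidden constant depends on $s$.
  \item Otherwise, for every $n$, some $n$-node member of $\mathcal C$ has no cut sparsifier of size less than $\lfloor n/3\rfloor^2$.
\end{enumerate}
\end{theorem}

Thus cut and spectral sparsification become subquadratic on exactly the same hereditary classes. Table~\ref{tab:bounds} collects the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Class & Cut & Spectral & Reference\\
\hline\hline
Tournaments, earlier work & $\tO(n/\eps^3)$ & $\tO(n/\eps^3)$ & \cite{Yos26}\\
\hline
Tournaments & $\tilde\Theta(n/\eps^2)$ & $\tilde\Theta(n/\eps^3)$ & Thms.~\ref{thm:upper}, \ref{thm:lower}\\
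Independence number $\le\alpha$ & $\tilde\Theta(\alpha n/\eps^2)$ & $\tilde\Theta(\alpha n/\eps^3)$ & Thms.~\ref{thm:upper}, \ref{thm:lower}\\
Neighbourhood independence $\le\beta$ & $\tilde\Theta(\beta n/\eps^2)$ & $\tilde\Theta(\beta n/\eps^3)$ & Thms.~\ref{thm:upper}, \ref{thm:lower}\\
Hereditary, no $s$-obstruction & $\tO(n^{2-1/s}/\eps^3)$ & $\tO(n^{2-1/s}/\eps^3)$ & Thm.~\ref{thm:dichotomy}\\
Any other hereditary class & $\Theta(n^2)$ & $\Theta(n^2)$ & Thm.~\ref{thm:dichotomy}\\
\hline
\end{tabular}
\caption{Worst-case sparsifier sizes for $\eps$ below a small constant. Every entry is capped at $n^2$.}
\label{tab:bounds}
\end{table}

The proof of the upper bound runs as follows. Take a vector $x$ of energy about $1$ and a random set of roughly a $1/r$ fraction of the nodes. Only about $1/(r\eta^p)$ arcs at sampled nodes drop by more than $\eta$, so these arcs have a short description. From this description we recover the drop on any other arc up to $O(\eta)$, unless one of its ends is ambiguous in the neighbourhood of the other. Lemma~\ref{lem:exc} limits how much energy such arcs can carry. A chaining argument over $r$ and $\eta$ then controls the sampling error for all $x$ at once.

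\subsection{Applications}

Theorem~\ref{thm:upper} gives nearly linear sparsifiers whenever neighbourhoods have bounded independence number, even if the digraph itself has a large independent set. Examples are locally semicomplete digraphs and all orientations of line graphs, claw-free graphs, and unit disk graphs. For these classes Theorem~\ref{thm:explicit} finds such sparsifiers in polynomial time. When one induced subgraph is forbidden in the underlying graph, the optimal size is always either nearly linear or quadratic (Corollary~\ref{cor:one}).

\subsubsection{Comparison to Previous Works}

The closest work is Yoshida's~\cite{Yos26}, which proves the case $\alpha=1$, $p=2$ of our upper bound for tournaments. He samples the arcs of a transitive tournament according to their number of two-arc paths, bounds a Gaussian width, and reduces a general tournament to this case by sorting the nodes by outdegree. The rule in Theorem~\ref{thm:explicit} extends his rule for the transitive tournament. Our analysis uses no ordering of the nodes. The comparison of two cuts in Proposition~\ref{prop:split} follows his lower bound for Eulerian digraphs.

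The cuts of a tournament are determined by its degrees~\cite{GKMM26}, which gives a small sketch but not a subgraph. The matrix notions of directed sparsification~\cite{CKP+17,Ana26} give a different guarantee, which does not preserve the directed cuts of general digraphs multiplicatively.

Chen, Cheung, Lin, and Tsai~\cite{CCLT26} preserve reachability with $O(\alpha n)$ arcs by pruning each out-neighbourhood down to about $\alpha$ nodes. They certify higher connectivity by random node sampling, a technique of Guha, McGregor, and Tench~\cite{GMT15}. We use both techniques: Lemma~\ref{lem:exc} is a robust form of such pruning, and Claim~\ref{clm:intervals} samples nodes. Setting aside a few coordinates so that the rest shows few low-weight patterns is a standard plan in sparsification; see~\cite{BK96,BG25}. Chaining with nested brackets and coordinatewise stopping goes back to Ossiander~\cite{Oss87}.

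\section{Notation and Preliminaries}\label{sec:prelim}

We assume $n\ge2$ and put $L=\lceil\log_2n\rceil+2$. Hidden constants depend only on $p$, unless stated otherwise, and a tilde hides powers of $\log n$. For $x\in\R^V$, the \emph{drop} from $u$ to $v$ is $f_{uv}=f_{uv}(x)=(x_u-x_v)_+$. Drops satisfy the triangle inequality $f_{uv}\le f_{uz}+f_{zv}$. For an interval $I\subseteq[0,\infty)$ with endpoints $a\le b$, we write
\[
  |I|=b-a,\qquad m(I)=b^p-a^p=\int_Ip\theta^{p-1}\,d\theta ,
\]
so that $b^{p-1}|I|\le m(I)\le p\,b^{p-1}|I|$.

\begin{proposition}[Bernstein's inequality, see~\cite{BLM13}]\label{prop:bernstein}
Let $Z$ be a sum of independent mean-zero random variables, each of absolute value at most $M$, with total variance at most $\sigma^2$. For every $\lambda>0$,
\[
  \Pr\bigl[|Z|>\sqrt{2\sigma^2\lambda}+M\lambda\bigr]\le2e^{-\lambda}.
\]
\end{proposition}

\subsection{Graph Theory}

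The independence number $\alpha(D)$ of a digraph is that of its underlying undirected graph, and it is $0$ if $D$ has no nodes. We write $N^+(u)$ and $N^-(u)$ for the out- and in-neighbourhood of $u$. For $F\subseteq A$, the sets $N_F^+(u)$ and $N_F^-(u)$ contain only the neighbours joined to $u$ by arcs of $F$.

\begin{fact}\label{fact:charge}
Let $Z$ be a set of nodes of a digraph $D$. If each arc of $D[Z]$ can be charged to one of its ends so that no node is charged more than $d$ times, then $|Z|\le(2d+1)\alpha(D)$.
\end{fact}
\begin{proof}
Every nonempty subset of $Z$ induces average degree at most $2d$. Hence greedy colouring partitions $Z$ into at most $2d+1$ independent sets.
\end{proof}

The next theorem is needed only in Section~\ref{sec:apps}.

\begin{theorem}[Batson, Spielman, and Srivastava~\cite{BSS12}]\label{thm:bss}
For every undirected $n$-node graph $(V,E)$ and $0<\eps<1$, there are nonnegative edge weights, only $O(n/\eps^2)$ of them nonzero, that preserve $\sum_{\{u,v\}\in E}(x_u-x_v)^2$ within a factor $1\pm\eps$ for all $x\in\R^V$.
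\end{theorem}

\section{Ambiguous Nodes and Exceptional Sets}\label{sec:exc}

We build the exceptional set greedily. If it became too large, then a random selection of the greedy steps would give a large set that spans few arcs.

\begin{proof}[Proof of Lemma~\ref{lem:exc}]
Start with $B=\emptyset$. While some set violates \eqref{eq:exc}, call it $Y_i$, let $U_i=U_r(Y_i)\setminus B$, and add $U_i$ to $B$. The sets $U_i$ are nonempty and disjoint, so the process ends, and then \eqref{eq:exc} holds. It remains to bound $|B|$.

Let $\mu(v)$ be the number of indices $i$ with $v\in Y_i$. Since $|Y_i|<(t/r)|U_i|$, we have $\sum_{v\in B}\mu(v)\le(t/r)|B|$. So at least half of the nodes of $B$ have $\mu(v)\le2t/r$.

Select each index independently with probability $r/(4t)$. A node $v\in U_i$ \emph{survives} if $i$ is selected and no selected $j\ne i$ has $v\in Y_j$. A node of $B$ with $\mu(v)\le2t/r$ survives with probability at least $r/(8t)$. Hence for some selection the set $Z$ of survivors satisfies
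\[
  |Z|\ge\frac{r|B|}{16t}.
\]

Split $Z$ into $Z_1=Z\cap\bigcup_i(U_i\cap Y_i)$ and $Z_0=Z\setminus Z_1$. Consider an arc $(z,v)$ with both ends in the same part, and let $v\in U_i$.
\begin{itemize}
  \item If $z\notin Y_i$, charge the arc to $v$. As $v\in U_r(Y_i)$, the node $v$ receives fewer than $r$ such charges.
  \item If $z\in Y_i$, then $z\in U_i$, because $z$ survived and $i$ is selected. So $z\in Z_1$, hence $v\in Z_1$ and $v\in Y_i$. Charge the arc to $z$. As $z\in U_r(Y_i)$, the node $z$ receives fewer than $r$ such charges.
\end{itemize}
Fact~\ref{fact:charge} with $d=2(r-1)$ bounds each part by $4r\alpha$. Therefore $r|B|/(16t)\le8r\alpha$, that is, $|B|\le128\alpha t$.
\end{proof}

A larger exceptional set can be written down directly.

\begin{lemma}\label{lem:explicit}
If $\alpha(D)\le\beta$ and $1\le r\le t$, then the set $B$ of nodes with indegree less than $5\beta t$ in $D$ satisfies \eqref{eq:exc}.
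\end{lemma}
\begin{proof}
The set $U_r(Y)\cap Y$ induces outdegrees below $r$, and $U_r(Y)\setminus Y$ induces indegrees below $r$. By Fact~\ref{fact:charge}, $|U_r(Y)|\le4r\beta$. If $U_r(Y)\setminus B$ contains a node, then this node has more than $5\beta t-r\ge4\beta t$ in-neighbours in $Y$. In that case $(r/t)|Y|\ge4r\beta$.
\end{proof}

\section{Sampling Algorithms for Directed Sparsifiers}\label{sec:algo}

We prove a slightly more general statement than Theorem~\ref{thm:upper}, in which only the arcs of a set $F\subseteq A$ are reweighted. For a node $u$, let $D_u^+=G[N_F^+(u)]$, and let $D_u^-$ be $G[N_F^-(u)]$ with all arcs reversed. These are induced subgraphs of $G$, so they may contain arcs outside $F$. Put
\[
  \Lambda_F(G)=\sum_{u\in V}\bigl(\alpha(D_u^+)+\alpha(D_u^-)\bigr).
\]

\begin{theorem}\label{thm:general}
For every $F\subseteq A$ and $0<\eps<1$, there is a vector $w\in\R_{\ge0}^F$ with $O(\eps^{-(p+1)}\Lambda_F(G)L^{3p+8})$ nonzero entries such that
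\[
  \Bigl|\sum_{e\in F}(w_e-1)f_e(x)^p\Bigr|\le\eps\,Q_G(x)\qquad\text{for all }x\in\R^V.
\]
\end{theorem}

Theorem~\ref{thm:upper} is the case $F=A$.

\subsection{Levels and Sampling}\label{sec:levels}

For every node $u$ and all powers of two $1\le r\le t\le2n$, fix sets $B_u^+(r,t)$ and $B_u^-(r,t)$ that satisfy \eqref{eq:exc} in $D_u^+$ and $D_u^-$, respectively. An arc $(u,v)\in F$ is \emph{$t$-safe} if
\[
  v\notin B_u^+(r,t)\quad\text{and}\quad u\notin B_v^-(r,t)\qquad\text{for all powers of two }1\le r\le t.
\]
Taking $r=t$ and $Y=\emptyset$ in \eqref{eq:exc} gives the following property.
\begin{equation}\label{eq:paths}
  \text{If $(u,v)$ is $t$-safe, then $v$ has indegree at least $t$ in $D_u^+$, and so does $u$ in $D_v^-$.}
\end{equation}
In particular, $G$ then has $t$ two-arc paths from $u$ to $v$, and $t<n$. The \emph{level} $t_e$ of $e\in F$ is the largest $t$ for which $e$ is $t$-safe, or $1/2$ if there is none. Let $F_t$ be the set of arcs of level $t$. There are at most $L$ levels.

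The sampling algorithm has a parameter $\delta$ and proceeds in three steps.
\begin{enumerate}[label=\arabic*.]
  \item Set $K=L^3\delta^{-(p+1)}$.
  \item For each $e\in F$, take any probability $\pi_e\ge\min\{1,K/t_e\}$.
  \item Independently for each $e\in F$, set $w_e=1/\pi_e$ with probability $\pi_e$, and $w_e=0$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:sampling}
There is a constant $C\ge16p$ such that, for $0<\delta\le1/(16p)$, with probability at least $1-1/n$,
\[
  \Bigl|\sum_{e\in F}(w_e-1)f_e(x)^p\Bigr|\le CL^3\delta\,Q_G(x)\qquad\text{for all }x\in\R^V.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general} assuming Lemma~\ref{lem:sampling}]
Take the sets $B_u^\pm(r,t)$ from Lemma~\ref{lem:exc}, and set $\delta=\eps/(CL^3)$ and $\pi_e=\min\{1,K/t_e\}$. An arc of level $t$ is not $2t$-safe, so
\[
  |F_t|\le\sum_{u}\sum_{r\le2t}\bigl(|B_u^+(r,2t)|+|B_u^-(r,2t)|\bigr)\le256\,tL\,\Lambda_F(G).
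\]
The expected number of nonzero weights is therefore at most $256KL^2\Lambda_F(G)$, where $K=O(\eps^{-(p+1)}L^{3p+6})$. By Markov's inequality and Lemma~\ref{lem:sampling}, some outcome has at most four times this size and satisfies the error bound.
\end{proof}

We now prepare the proof of Lemma~\ref{lem:sampling}. Arcs of level at most $K$ have weight $1$ and cause no error. We may thus assume that some level exceeds $K$, so that $n>K>1/\delta$. Note also that $w_e\le n$ always holds.

\paragraph{Reduction to finitely many vectors.}
Let $\gamma$ be the largest power of two that is at most $n^{-4}$. Let $\cX$ be the set of vectors $x\in[0,n]^V$ whose entries are multiples of $\gamma$ and for which $Q_G(x)\le2$. Each entry is described by $O(L)$ bits.

It suffices to bound the error by $O(L^3\delta)$ on $\cX$. Indeed, if $Q_G(x)=0$, there is no error. Otherwise scale $x$ so that $Q_G(x)=1$; then every arc has drop at most $1$. No arc drops across a gap of length more than $1$ between consecutive values of $x$, so shrinking each such gap to length $1$ changes the drop of no arc. After a translation, $x\in[0,n]^V$. Now round the entries down to multiples of $\gamma$. Drops of arcs remain at most $1$, and each $f_e^p$ changes by at most $p\gamma$. The new vector lies in $\cX$, and the error changes by at most $pn^3\gamma\le p\delta$.

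For the rest of the proof, fix a level $t>K$. Let $\eta_0$ be the power of two in $[t^{-1/p},2t^{-1/p})$. For $e\in F_t$, each of the $t$ arc-disjoint paths given by \eqref{eq:paths} has energy at least $2^{1-p}f_e^p$. Hence
\begin{equation}\label{eq:start}
  f_e(x)\le2t^{-1/p}\le2\eta_0\qquad\text{for all }e\in F_t\text{ and }x\in\cX.
\end{equation}
From now on, $r$ ranges over the powers of two in $[1,t]$, and $\eta$ over the powers of two in $[\gamma,\eta_0]$. Each takes $O(L)$ values, and always $r\eta^p\le2^p$.

\subsection{Short Descriptions from Node Samples}\label{sec:intervals}

\begin{claim}\label{clm:intervals}
For all $r$ and $\eta$, one can assign to every $x\in\cX$ a tuple $I^{r,\eta}(x)=(I_e)_{e\in F_t}$ of closed intervals in $[0,\infty)$ with the following properties.
\begin{enumerate}
  \item $f_e(x)\in I_e$ for every $e\in F_t$.
  \item The sum of $m(I_e)$ over the arcs with $|I_e|>8\eta$ is $O(r/t)$.
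  \item As $x$ ranges over $\cX$, the tuple takes at most $\exp\bigl(O(L^2/(r\eta^p))\bigr)$ values.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $x\in\cX$. Call an arc of $G$ \emph{active} if its drop exceeds $\eta$. There are at most $2/\eta^p$ active arcs. For $\theta\ge0$, let
\[
  Y_{u,\theta}^+=\{z\in N_F^+(u):f_{uz}>\theta\},\qquad Y_{v,\theta}^-=\{z\in N_F^-(v):f_{zv}>\theta\}.
\]
Each arc $(u,v)\in F$ and each $\theta\ge0$ define four \emph{witness sets}. Two of them are the in-neighbours of $v$ in $D_u^+$ outside $Y_{u,\theta}^+$ and the out-neighbours of $v$ in $D_u^+$ inside $Y_{u,\theta}^+$. The other two are defined in the same way for $u$, $D_v^-$, and $Y_{v,\theta}^-$. There are at most $4n^3$ distinct witness sets.

\emph{The sample.} Put $q=\min\{1,4L/r\}$. A set $R\subseteq V$ is \emph{good for $x$} if
\begin{itemize}
  \item at most $16q/\eta^p$ active arcs have an end in $R$; and
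  \item $R$ meets every witness set with at least $r$ elements.
\end{itemize}
Let $R$ contain each node independently with probability $q$. The first condition fails with probability at most $1/4$, by Markov's inequality. The second fails with probability at most $4n^3e^{-4L}\le1/4$. Hence there is a fixed list of $\lceil\log_2|\cX|\rceil+1=O(nL)$ sets that contains a good set for every $x\in\cX$.

\emph{The description.} Choose a set $R$ from this list that is good for $x$. Let $X$ consist of both ends of all active arcs that have an end in $R$. The description of $x$ consists of the position of $R$ in the list, the set $X$, and the values of $x$ on $X$. Since $|X|\le128L/(r\eta^p)$ and $r\eta^p\le2^p$, it has $O(L^2/(r\eta^p))$ bits. The intervals will depend on $x$ only through this description, which proves (c).

For an arc $e$ with an end in $R$, let $\hat f_e=f_e$ if $e$ is active and $\hat f_e=0$ otherwise. Then
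\[
  \hat f_e\le f_e\le\hat f_e+\eta .
\]
The description determines $\hat f_e$, because such an arc is active exactly when both its ends lie in $X$ and their recorded values give a drop above $\eta$.

\emph{The intervals.} Let $e=(u,v)\in F_t$. If $u,v\in X$, then $f_e$ is known and we set $I_e=[f_e,f_e]$.

Suppose that $v\notin X$. Then no arc between $v$ and a node of $R$ is active. Define
\begin{align*}
  b'&=\min\{\hat f_{uz}:z\in R\text{ is an in-neighbour of }v\text{ in }D_u^+\},\\
  a'&=\max\bigl(\{0\}\cup\{\hat f_{uz}:z\in R\text{ is an out-neighbour of }v\text{ in }D_u^+\}\bigr).
\end{align*}
The in-neighbours of $v$ in $D_u^+$ form a witness set for large $\theta$, and by \eqref{eq:paths} there are at least $t\ge r$ of them. So $b'$ is defined. For a node $z$ in the first line, $f_{uv}\le f_{uz}+f_{zv}\le\hat f_{uz}+2\eta$. For a node $z$ in the second line, $\hat f_{uz}\le f_{uv}+f_{vz}\le f_{uv}+\eta$. Thus
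\[
  I_e=[(a'-\eta)_+,\ b'+2\eta]
\]
contains $f_e$.

In the remaining case, $v\in X$ and $u\notin X$. Reversing all arcs and negating $x$ preserves the drop of every arc and exchanges the roles of $D^+$ and $D^-$. So the same construction applies in $D_v^-$. This proves (a).

\emph{Long intervals.} By this symmetry, it suffices to prove (b) for the arcs with $v\notin X$. Suppose that $|I_e|>8\eta$, and let $J_e=(a'+\eta,b')$. We have $|J_e|\ge|I_e|-4\eta>|I_e|/2$ and $b'\ge\frac34(b'+2\eta)$. Hence $m(I_e)=O(m(J_e))$.

Let $\theta\in J_e$. Every in-neighbour $z\in R$ of $v$ in $D_u^+$ has $f_{uz}\ge b'>\theta$, so it lies in $Y_{u,\theta}^+$. Every out-neighbour $z\in R$ of $v$ in $D_u^+$ has $f_{uz}\le a'+\eta<\theta$, so it lies outside $Y_{u,\theta}^+$. Thus $R$ misses both witness sets of $v$ in $D_u^+$, and each of them has fewer than $r$ elements. As $e$ is $t$-safe, we conclude that
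\[
  v\in U_r(Y_{u,\theta}^+)\setminus B_u^+(r,t)\qquad\text{for all }\theta\in J_e .
\]
Now sum over the arcs with long intervals and a fixed tail $u$. By \eqref{eq:exc},
\[
  \sum_em(J_e)\le\int_0^\infty p\theta^{p-1}\bigl|U_r(Y_{u,\theta}^+)\setminus B_u^+(r,t)\bigr|\,d\theta
  \le\frac rt\int_0^\infty p\theta^{p-1}|Y_{u,\theta}^+|\,d\theta=\frac rt\sum_{z\in N_F^+(u)}f_{uz}^p .
\]
Summing over $u$ gives at most $(r/t)Q_G(x)\le2r/t$, which proves (b).
\end{proof}

\subsection{Chaining over Two Parameters}\label{sec:chaining}

Fix the assignments of Claim~\ref{clm:intervals} for all $r$ and $\eta$. They do not depend on the random weights. For $x\in\cX$, we approximate each drop $f_e$, $e\in F_t$, by the following procedure.

The procedure keeps an interval $[a,b]$, initially $[0,2\eta_0]$, and a state $(r,\eta)$, initially $(t,\eta_0)$. In one \emph{step}, it intersects $[a,b]$ with $I_e^{r,\eta}(x)$. It then halves $\eta$ if $|I_e^{r,\eta}(x)|\le8\eta$, and halves $r$ otherwise. It stops as soon as one of the following holds:
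\[
  \text{(S1)}\ \ \eta\le\delta a,\qquad\text{(S2)}\ \ \eta<\gamma,\qquad\text{(S3)}\ \ r<\delta t .
\]
Since $\delta t>1$, every step uses a state in the range of Claim~\ref{clm:intervals}. By \eqref{eq:start} and induction, at all times
\begin{equation}\label{eq:invariant}
  f_e\in[a,b]\qquad\text{and}\qquad b-a\le16\eta .
\end{equation}

Let $r_*\in[\delta t,2\delta t)$ be a power of two. For $r\ge r_*$, let $g_e^{r,\eta}$ be the increase of $a^p$ during the step in state $(r,\eta)$, or $0$ if there is no such step. Let $h_e^\eta$ be the final value of $m([a,b])$ if the procedure stops in state $(r_*/2,\eta)$ and (S1) does not hold, and $0$ otherwise. These are nonnegative vectors indexed by $F_t$, and they depend on $x$.

\begin{claim}\label{clm:vectors}
Let $y$ be $g^{r,\eta}$, or let $y$ be $h^\eta$ and $r=r_*$. Then:
\begin{enumerate}
  \item $\|y\|_\infty=O(\delta^{1-p}\eta^p)$;
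  \item $\|y\|_1=O(Lr/t)$, and moreover $\|h^\eta\|_1=O(\delta)$;
  \item as $x$ ranges over $\cX$, the vector $y$ takes at most $\exp\bigl(O(L^2/(r\eta^p))\bigr)$ values.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Whenever (S1) fails, $b\le a+16\eta\le2\eta/\delta$. So $m([a,b])\le16p\eta(2\eta/\delta)^{p-1}$. This bounds $h_e^\eta$, and it also bounds the increase of $a^p$ in the next step.

(b) For $r=t$ we have $\|g^{t,\eta}\|_1\le\sum_ef_e^p\le2$. Let $r<t$. An arc that reaches state $(r,\eta)$ made an earlier step in a state $(2r,\eta')$ with $|I_e^{2r,\eta'}|>8\eta'$. Since that step, $[a,b]$ has been contained in $I_e^{2r,\eta'}$. Therefore $g_e^{r,\eta}\le m(I_e^{2r,\eta'})$. Sum Claim~\ref{clm:intervals}(b) over the $O(L)$ values of $\eta'$. Similarly, if $h_e^\eta>0$, then $|I_e^{r_*,\eta}|>8\eta$ and $h_e^\eta\le m(I_e^{r_*,\eta})$. So $\|h^\eta\|_1=O(r_*/t)=O(\delta)$.

(c) Both coordinates of the state only decrease. Hence $y$ is determined by the tuples $I^{r',\eta'}(x)$ with $r'\ge r$ and $\eta'\ge\eta$. The exponents in Claim~\ref{clm:intervals}(c) for these tuples form a geometric series in each parameter, with sum $O(L^2/(r\eta^p))$.
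\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Write $Z(y)=\sum_{e\in F_t}(w_e-1)y_e$. Its terms are independent and have mean zero. They are bounded by $(t/K)\|y\|_\infty$, and their total variance is at most $(t/K)\|y\|_\infty\|y\|_1$.

Apply Proposition~\ref{prop:bernstein} to every possible value of a vector $y$ in Claim~\ref{clm:vectors}, with $\lambda=C'L^2/(r\eta^p)$ for a large constant $C'$. Note that $\lambda\ge C'2^{-p}L^2$. By Claim~\ref{clm:vectors}(c), a union bound applies to all these values and all $O(L^3)$ triples $(t,r,\eta)$. We obtain that, with probability at least $1-1/n$, all these vectors satisfy
\begin{equation}\label{eq:each}
  |Z(y)|=O\Biggl(\sqrt{\frac tK\cdot\delta^{1-p}\eta^p\cdot\frac{Lr}t\cdot\frac{L^2}{r\eta^p}}+\frac tK\cdot\delta^{1-p}\eta^p\cdot\frac{L^2}{r\eta^p}\Biggr)
  =O\Biggl(\sqrt{\frac{L^3\delta^{1-p}}K}+\frac{L^2\delta^{-p}}K\Biggr)=O(\delta).
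\end{equation}
Here we used $r\ge\delta t$ and $K=L^3\delta^{-(p+1)}$. Assume from now on that \eqref{eq:each} holds.

Fix $x\in\cX$. For $e\in F_t$, write $f_e^p=\ell_e+\rho_e$, where $\ell_e$ is the final value of $a^p$. Then $\ell=\sum_{r,\eta}g^{r,\eta}$, so $|Z(\ell)|=O(L^2\delta)$. Also $\|\ell\|_1\le2$.

The remainder satisfies $0\le\rho_e\le m([a,b])$ for the final interval. By \eqref{eq:invariant}, this is $O(\delta)\ell_e$ under (S1), and it is $O(\gamma)$ under (S2). In the remaining case it equals $h_e^\eta$ for some $\eta$. Thus
\[
  0\le\rho_e\le O(\delta)\,\ell_e+O(\gamma)+\sum_\eta h_e^\eta .
\]
Since $n^3\gamma\le\delta$, it follows that $\sum_e\rho_e=O(L\delta)$ and
\[
  \sum_ew_e\rho_e\le O(\delta)\bigl(\|\ell\|_1+|Z(\ell)|\bigr)+O(n^3\gamma)+\sum_\eta\bigl(\|h^\eta\|_1+|Z(h^\eta)|\bigr)=O(L^2\delta).
\]
So the error on level $t$ is at most $|Z(\ell)|+|Z(\rho)|=O(L^2\delta)$. Summing over the levels gives the required bound $O(L^3\delta)$ on $\cX$.
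\end{proof}

\subsection{A Polynomial-Time Algorithm}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $e=(u,v)\in A$, let $\tau_e=|N^+(u)\cap N^-(v)|$. With $\delta=\eps/(CL^3)$ and $K$ as above, the algorithm samples with the probabilities
\[
  \pi_e=\min\Bigl\{1,\ \frac{10\beta K}{\max\{\tau_e,1\}}\Bigr\}.
\]
For the analysis, take $F=A$ and the exceptional sets of Lemma~\ref{lem:explicit}. Both the indegree of $v$ in $D_u^+$ and the indegree of $u$ in $D_v^-$ equal $\tau_e$. So $e$ is $t$-safe exactly when $\tau_e\ge5\beta t$. If $\tau_e<5\beta$, then $\pi_e=1$. Otherwise $t_e>\tau_e/(10\beta)$. In both cases $\pi_e\ge\min\{1,K/t_e\}$, and Lemma~\ref{lem:sampling} applies.

By Fact~\ref{fact:charge} in $D_u^+$, at most $(2d+1)\beta$ arcs leaving $u$ have $\tau_e\le d$. Summing over dyadic values of $d$ gives $\sum_e\pi_e=O(\beta^2nKL)=\tO(\beta^2n/\eps^{p+1})$.
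\end{proof}

\section{Parameterized Lower Bounds}\label{sec:lower}

\subsection{Lower Bounds through Perturbed Slopes}

An increasing vector on a transitive tournament has no energy, and a small perturbation of it has very little. We perturb only the nodes at which the sparsifier has concentrated its weight.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=\lfloor n/(2\alpha)\rfloor$. Take $\alpha$ \emph{source blocks} and $\alpha$ \emph{target blocks}, each a copy of $T_s$, and add all arcs from source blocks to target blocks. The remaining $n-2\alpha s$ nodes form a transitive tournament and receive an arc from every node of every block. This digraph $G$ has independence number $\alpha$, and for $\alpha=1$ it is $T_n$.

Let $w$ be an $(\eps,p)$-sparsifier. Fix a node $u$ of a source block and a target block $\{v_1,\dots,v_s\}$, whose arcs are $(v_i,v_j)$ for $i<j$. Write $w_i$ for the weight of $(u,v_i)$. Let $P=\{i:w_i>0\}$ and $k=|P|$. We show that
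\begin{equation}\label{eq:star}
  k\ge\min\Bigl\{4^{-p}s,\ \tfrac18(5\cdot4^p\eps)^{-(p+1)}\Bigr\}.
\end{equation}
There are $\alpha^2s$ choices of $u$ and the target block, and they concern disjoint sets of arcs. So \eqref{eq:star} implies the theorem.

For $y\in[0,1]^s$ and $c\in\{0,1\}$, define $x^{c,y}$ as follows. The node $u$ has value $c$, and all other nodes of source blocks have value $0$. The node $v_i$ has value $1-y_i$, and all remaining nodes have value $1$. Let $d\le s$ be the outdegree of $u$ within its block, and let $d_w$ be the total weight of these $d$ arcs. With $E(y)=\sum_{i<j}(y_j-y_i)_+^p$, we have
\[
  Q_G(x^{0,y})=E(y),\qquad Q_G(x^{1,y})=d+\sum_iy_i^p+E(y).
\]
The two energies in the sparsifier differ by $d_w+\sum_iw_iy_i^p$. Hence $\Phi(y)=\sum_i(w_i-1)y_i^p$ satisfies $|d_w-d+\Phi(y)|\le\eps(2s+2E(y))$. For any $y$ and $y'$ we therefore get
\begin{equation}\label{eq:phi}
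  |\Phi(y)-\Phi(y')|\le\eps\bigl(4s+2E(y)+2E(y')\bigr).
\end{equation}
The all-one and all-zero vectors give $\sum_iw_i\ge s-4\eps s\ge s/2$.

Assume that $k\le4^{-p}s$, and put $\eta=5\cdot4^p\eps\le1/2$. Let
\[
  y'_i=\frac12-\frac i{4s},\qquad y_i=\begin{cases}y'_i+\eta&\text{if }i\in P,\\ y'_i&\text{otherwise.}\end{cases}
\]
Then $E(y')=0$. A pair $i<j$ contributes to $E(y)$ only if $j\in P$ and $j-i<4s\eta$, and it contributes at most $\eta^p$. So $E(y)\le4ks\eta^{p+1}$.

For $i\in P$, both $y_i$ and $y'_i$ lie in $[1/4,1]$. Hence $y_i^p-(y'_i)^p$ lies between $p4^{1-p}\eta$ and $p\eta$. Consequently,
\[
  \Phi(y)-\Phi(y')\ge p\eta\Bigl(4^{1-p}\cdot\frac s2-k\Bigr)\ge4^{-p}\eta s=5\eps s .
\]
With \eqref{eq:phi}, this gives $5s\le4s+8ks\eta^{p+1}$. Thus $k\ge1/(8\eta^{p+1})$, which proves \eqref{eq:star}.
\end{proof}

\subsection{Lower Bounds through Independent Sets}

\begin{proposition}\label{prop:split}
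Let $J$ be any digraph on $s$ nodes, let $s'\ge2s$, and let $\eps\le1/3$. Every cut sparsifier of $J\Rightarrow I_{s'}$ or of $I_{s'}\Rightarrow J$ has size at least $s^2$.
\end{proposition}
\begin{proof}
Reversing all arcs maps cut sparsifiers to cut sparsifiers, so consider $J\Rightarrow I_{s'}$. Fix a node $u$ of $J$, with outdegree $d\le s$ inside $J$. Let $Z$ be the set of nodes $v$ of $I_{s'}$ with $w_{uv}=0$, and let $S$ consist of $u$ and all nodes of $I_{s'}$.

Exactly $d$ arcs leave $S$, and exactly $d+|Z|$ arcs leave $S\setminus Z$. The sparsifier gives these two cuts the same value. Hence $(1-\eps)(d+|Z|)\le(1+\eps)d$, and so $|Z|\le d\le s$. Every node of $J$ therefore keeps at least $s$ arcs.
\end{proof}

\section{Applications of the Neighbourhood Bound}\label{sec:apps}

\subsection{Hereditary Classes of Digraphs}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(a) Let $G=(V,A)$ belong to $\mathcal C$, and let $F$ be the set of arcs whose reverse is not in $A$. The arcs of $A\setminus F$ come in opposite pairs, and such a pair contributes $(x_u-x_v)^2$ to the $2$-energy. By Theorem~\ref{thm:bss}, they can be replaced by $O(n/\eps^2)$ weighted pairs with error at most $(\eps/2)Q_G(x)$. We apply Theorem~\ref{thm:general} to $F$ with $p=2$ and error $\eps/2$. It remains to show that $\Lambda_F(G)=O(n^{2-1/s})$, with constants depending on $s$.

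There is a number $N=N(s)$ such that every digraph on $N$ nodes has an induced $I_s$, $T_s$, or $K_s$. To see this, colour each pair of nodes by the number of arcs between them and apply Ramsey's theorem. Then use that every tournament on $2^{s-1}$ nodes contains $T_s$.

Suppose that an independent set of size $s$ lies in $N_F^+(u)$ for $N$ different nodes $u$. Then $s$ of these nodes induce $I_s$, $T_s$, or $K_s$. Together with the independent set they induce an $s$-obstruction, which is impossible. We now count as K\H{o}v\'ari, S\'os, and Tur\'an do~\cite{KST54}. With $\alpha_u=\alpha(D_u^+)$,
\[
  \sum_{u\in V}\binom{\alpha_u}{s}\le N\binom ns .
\]
Hence $\sum_u\alpha_u^s=O(n^s)$, and H\"older's inequality gives $\sum_u\alpha_u=O(n^{2-1/s})$. The list of obstructions is closed under reversal, so the same bound holds for in-neighbourhoods.

(b) The class contains an $n$-obstruction. Hence it contains $J\Rightarrow I_{s'}$ or $I_{s'}\Rightarrow J$ for some digraph $J$ on $\lfloor n/3\rfloor$ nodes, with $s'=n-\lfloor n/3\rfloor$. Apply Proposition~\ref{prop:split}.
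\end{proof}

\subsection{One Forbidden Induced Subgraph}

\begin{corollary}\label{cor:one}
Fix an undirected graph $\Gamma$ and $p\ge1$. Consider the digraphs whose underlying graph has no induced copy of $\Gamma$.
\begin{enumerate}
  \item If $\Gamma$ is edgeless or a star, then they have $(\eps,p)$-sparsifiers of size $\tO(n/\eps^{p+1})$, where the hidden constant depends on $\Gamma$. These can be found in randomized polynomial time.
  \item Otherwise, for $\eps\le1/3$, some of them need $\Omega(n^2)$ arcs even in a cut sparsifier.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (a), every neighbourhood has independence number less than $|V(\Gamma)|$, and Theorem~\ref{thm:explicit} applies.

In case (b), suppose that $\Gamma$ is an induced subgraph of the underlying graph of some $I_s\Rightarrow I_s$. As $\Gamma$ is neither edgeless nor a star, it has an induced $4$-cycle. The underlying graph of $T_s\Rightarrow I_s$ has no induced $4$-cycle. So the class contains either all digraphs $I_s\Rightarrow I_s$ or all digraphs $T_s\Rightarrow I_s$, and Theorem~\ref{thm:dichotomy}(b) applies.
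\end{proof}

It remains open whether the linear dependence on $\alpha$ in Theorem~\ref{thm:upper} can be attained in polynomial time.

\end{document}
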